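# A short proof of linear last-iterate convergence for single-call scale-invariant regret matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Huang analysed scale-invariant predictive regret matching$^+$ with previous-utility prediction in zero-sum matrix games. They proved an explicit bound on the regret norms and a closed-form linear last-iterate rate. The rate holds when the limiting step size is below $1/\sqrt3$ for simultaneous updates or $2/3$ for alternating updates, and limits above these thresholds are unstable. We give one short proof for both schedules. It does not need the equilibrium to be unique, and it gives a slightly smaller norm bound. The main tool is a formula expressing the algorithm's implicit shift as a maximum.

## 1. Introduction

### Previous results

Zhang, Anagnostides and Sandholm [3] introduced the learner and proved that its regret norm is nondecreasing. For previous-utility prediction, Sullins and Kash [4] proved that the norms are bounded and that play approaches the equilibrium set under both schedules. Nguyen, Anagnostides, Zhang and Sandholm [5] proved convergence to a single equilibrium under alternation. Neither [4] nor [5] gives a linear rate.

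Li and Huang proved a linear rate first for the extra-gradient variant [2] and then for the single-call learner [1]. To my knowledge, [1] contains the only previous proof of the single-call rates and thresholds.

For unconstrained bilinear games, the thresholds $1/\sqrt3$ and $2/3$ are known for optimistic gradient descent-ascent (OGDA) [6]. See also [7, 8] for exact rates and stability conditions.

### What is new

The contribution is the proof, which rests on two observations.

1. **The shift is a maximum.** It therefore lies between two averages of the prediction. This fact handles both the global difficulty caused by alternation and the local analysis of the shift.
2. **Near equilibrium, the unnormalised regret vectors run OGDA.** The error is small relative to the part of the state that the payoff matrix sees. The neutral directions then split off orthogonally and need not be counted.

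| Ingredient of the proof in [1] | Replacement here |
|---|---|
| Lipschitz, derivative and cancellation lemmas for the shift | The maximum formula, Lemma 2(i) |
| Utility-improvement estimate from [5], alternating regret sum, second saturation proof | Lemma 2(iii) and one inequality, (4), for both schedules |
| Activation analysis and separate treatment of nonzero starts | Not needed |
| Rank lemmas, two Jacobian computations through quotient maps, a Schur complement | Lemma 3 and one $2\times2$ determinant |
| Attraction lemma for manifolds of fixed points | A geometric series |
| Separate theory for non-unique equilibria | Not needed |

Several ideas are retained from earlier work. Bounding norm growth and path length by each other comes from [1–4]. The monotone pairing with an equilibrium, and its Cauchy–Schwarz deficit, come from [5] and were adapted in [2]. Freezing of the support and the parametrisation of the alternating rate come from [1, 2].

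Apart from the minimax theorem, the only theorem we quote is the classical centre-stable manifold theorem, which [1] also uses. We need it only for the $C^1$ regularity in part (d).

## 2. Setting and theorem

The row player maximises $x^\top Ay$ over the simplex $\Delta_{n_1}$, and the column player minimises it over $\Delta_{n_2}$. Write $z=(z_1,z_2)=(x,y)$ and
$$\operatorname{Gap}(x,y)=\max_a(Ay)_a-\min_b(A^\top x)_b .$$
Norms are Euclidean or spectral unless stated otherwise. Let $\pi(w)=[w]_+/\|[w]_+\|_1$, where $[w]_+$ is the positive part.

**The learner.** It holds a regret vector $q\ge0$ and a prediction $m$, and alternates two moves.

- *Play.* Set $v=q+m-\gamma\mathbf 1$, where $\gamma$ is the unique scalar with $\|[v]_+\|=\|q\|$. Play $z=\pi(v)$.
- *Observe a utility $u$.* Set $g=(I-\mathbf 1z^\top)(u-m)$, $q^+=[v+g]_+$ and $m^+=u$.

If $q=0$, the learner instead plays the uniform strategy $z$ and sets $q^+=[u-\langle u,z\rangle\mathbf 1]_+$.

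**The schedules.** A player always observes $Ay$ or $-A^\top x$ at the opponent's latest strategy.

- *Simultaneous* ($d=0$). In each round both play, and then both observe.
- *Alternating* ($d=1$). The column player makes an initial play $y^0$. In each round the row plays, the column observes, the column plays, and the row observes.

Let $z_i^t$ be the strategy played in round $t$. Let $q_i^t,m_i^t$ be the data from which it is played, and let $u_i^t$ be that player's next observation. Thus
$$u_1^t=Ay^t,\qquad u_2^t=-A^\top x^{t+d},\qquad m_i^{t+1}=u_i^t .$$
Put $N_{i,t}=\|q_i^t\|$.

A *run* starts from arbitrary nonnegative regret vectors, possibly zero, with zero predictions. As in [1], we assume that both regret vectors eventually become nonzero. (Otherwise one player is uniform forever, and Lemma 2(ii) shows that the other's norm is constant after its first observation.)

Let $\nu_i$ be player $i$'s first nonzero norm. Let $G$ be the sum of $\|g_i^t\|^2$ over all $i,t$ with $q_i^t\ne0$. Define
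$$\Phi(\xi)=\|A\|^2\sum_{i=1}^2 n_{3-i}\Big[3+\frac{4n_i}{\nu_i}\big(\nu_1+\nu_2+\sqrt{2\xi}\big)+2n_i\log\Big(1+\frac{\xi}{\nu_i^2}\Big)\Big].$$
This function is concave and sublinear, and $\Phi(0)>0$ unless $A=0$. So $\{\xi\ge0:\xi\le\Phi(\xi)\}$ is an interval $[0,G^*]$.

**Rest states.** Between rounds, the state is $s=(q_1,m_1,q_2,m_2)$ if $d=0$ and $s=(q_1,m_1,v_2,m_2)$ if $d=1$. Let $F$ be the map given by one round.

An equilibrium $z^*$ with utility vectors $u_i^*$, together with numbers $c_1,c_2>0$, defines a *rest state* $s^*$ by
$$q_i=c_iz_i^*,\qquad m_i=u_i^*,\qquad v_i=c_iz_i^*+u_i^*-\langle u_i^*,z_i^*\rangle\mathbf 1 .$$
It is fixed by $F$, since $[v_i]_+=q_i$ and $g_i=0$.

Let $S_i=\operatorname{supp}z_i^*$. Call $s^*$ *strictly complementary* if no action outside $S_i$ is a best response, for $i=1,2$. Its *face* consists of the states in which each $q_i$ is supported in $S_i$, with $[v_2]_+$ in place of $q_2$ when $d=1$.

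**The rates.** Let $\omega$ be the value of the game and put $U=A[S_1,S_2]-\omega\mathbf 1\mathbf 1^\top$. For each nonzero singular value $\sigma_j$ of $U$, put $\varepsilon_j=\sigma_j/\sqrt{c_1c_2}$. Define positive functions $r_0,r_1$ by
$$r_0(\varepsilon)^2=\begin{cases}\frac12+\sqrt{\frac14-\varepsilon^2},&\varepsilon\le\frac12,\\[3pt] \frac14+\Big(\varepsilon+\sqrt{\varepsilon^2-\frac14}\Big)^2,&\varepsilon\ge\frac12,\end{cases}\qquad r_1(\varepsilon)=\max\Big\{a,\frac{1+a}{1+2a}\Big\}. \tag{1}$$
Here $a>0$ solves $\varphi(a)=\varepsilon^2$, where
$$\varphi(a)=\frac{a(1+a)^2}{(1+2a)^2},\qquad \varphi'(a)=\frac{(1+a)(1+a+2a^2)}{(1+2a)^3}>0. \tag{2}$$
The following facts are read off from these formulas.

- Each $r_d$ decreases from $1$ to $1/\sqrt2$ and then increases. The minimum is at $\varepsilon=1/2$ for $d=0$. For $d=1$ it is at $a=1/\sqrt2$, that is, $\varepsilon=2^{-3/4}$.
- The function $r_d$ crosses $1$ at $\tau_0=1/\sqrt3$, respectively $\tau_1=\sqrt{\varphi(1)}=2/3$.
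- As $\varepsilon\to0$, $-\log r_0=\varepsilon^2/2+O(\varepsilon^4)$ and $-\log r_1=\varepsilon^2+O(\varepsilon^4)$.

Put $\varepsilon_{\max}=\max_j\varepsilon_j$ and $\rho_*=\max_jr_d(\varepsilon_j)$. Both are $0$ if $U=0$.

> **Theorem.** The following hold for every $A$ and both schedules.
>
> **(a) Saturation.** Every run has $G\le G^*$. Each $N_{i,t}$ is nondecreasing, with limit $N_{i,\infty}\le\sqrt{\nu_i^2+G^*}$.
>
> **(b) Convergence.** Every run converges to a rest state, with $c_i=N_{i,\infty}/\|z_i^*\|$.
>
> Now let $s^*$ be any strictly complementary rest state.
>
> **(c) Below the threshold.** Suppose $\varepsilon_{\max}<\tau_d$, so that $\rho_*<1$, and let $\rho\in(\rho_*,1)$. There are a neighbourhood of $s^*$ and a constant $C$ such that every orbit starting in that neighbourhood converges to a strictly complementary rest state, and its strategies satisfy
> $$\|z^t-z^\infty\|+\operatorname{Gap}(z^t)\le C\rho^t .$$
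> If $U=0$, as at a pure equilibrium, the strategies are constant after the first round.
>
> **(d) Above the threshold.** Suppose $\varepsilon_{\max}>\tau_d$. There is a neighbourhood $V$ of $s^*$ in the face such that the points whose orbits stay in $V$ form a null set. They lie in a $C^1$ submanifold $W$ of positive codimension.
>
> Consequently, suppose that the limit of a run is strictly complementary. If $\varepsilon_{\max}<\tau_d$ there, then $\operatorname{Gap}(z^t)=O(\rho^t)$ for every $\rho>\rho_*$. If $\varepsilon_{\max}>\tau_d$, the run eventually lies in $W$.

The limit is always strictly complementary under the standing assumption of [1], namely a unique, strictly complementary equilibrium. As in [1], no rate is claimed when $\varepsilon_{\max}=\tau_d$.

The function $\Phi$ of [1] is obtained from ours by increasing the factor $n_{3-i}$ to $(1+\sqrt{n_{3-i}})^2$, the constant $3$ to $4$, and the coefficient $2n_i$ to $2(1+\sqrt{n_i})^2$. Their $G$ is a subsum of ours. So (a) implies their bound, and the theorem contains their saturation theorems, both stability dichotomies and their global rate.

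## 3. One learner

For a strategy $z$ and a vector $q\ge0$, define
$$D(z,q)=\|q\|\,\|z\|-\langle q,z\rangle\ \ge0 .$$

**Lemma 1.** For $z\in\Delta_n$ and nonzero $q\ge0$,
$$\|I-\mathbf 1z^\top\|\le\sqrt n,\qquad \|z-\pi(q)\|^2\le\frac{2n\,D(z,q)}{\|q\|}.$$

*Proof.* By convexity, it suffices to prove the first bound when $z$ is a vertex $e_a$. In that case, for every vector $h$,
$$\|h-h_a\mathbf 1\|^2\le\sum_{b<c}(h_b-h_c)^2=n\|h\|^2-\langle\mathbf 1,h\rangle^2\le n\|h\|^2 .$$

For the second bound, scale so that $\|q\|=1$ and put $h=z-\langle q,z\rangle q$. Then $\|h\|^2=\|z\|^2-\langle q,z\rangle^2\le2D(z,q)$. Also $z-\pi(q)=(I-\pi(q)\mathbf 1^\top)h$, because this matrix annihilates $q$. Apply the first bound to its transpose. ∎

We drop the player index and put $\delta^t=D(z^t,q^t)$.

**Lemma 2.**

(i) If $q^t\ne0$, then $\gamma^t=\max_{z\in\Delta_n}\{\langle m^t,z\rangle-D(z,q^t)\}$, and the maximum is attained at $z^t$. In particular, $\gamma$ is continuous in $(q,m)$, and
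$$\langle m^t,\pi(q^t)\rangle\ \le\ \gamma^t=\langle m^t,z^t\rangle-\delta^t\ \le\ \langle m^t,z^t\rangle. \tag{3}$$

(ii) If $q^t\ne0$, then $0\le D(z^t,q^{t+1})\le N_{t+1}-N_t$ and $N_{t+1}^2\le N_t^2+\|g^t\|^2$.

(iii) For every $t$, and for both $k=t$ and $k=t+1$, we have coordinatewise
$$q^{t+1}-q^t\ \ge\ u^t-\big(\langle u^t,z^k\rangle-\delta^k\big)\mathbf 1 .$$

*Proof.* (i) Every strategy $z$ satisfies
$$\langle v^t,z\rangle\le\langle[v^t]_+,z\rangle\le N_t\|z\|,$$
with equality throughout at $z=z^t$. Substituting $v^t=q^t+m^t-\gamma^t\mathbf 1$ gives the formula. Taking $z=\pi(q^t)$, where $D$ vanishes, gives the first inequality in (3).

(ii) Since $g^t\perp z^t$,
$$\langle q^{t+1},z^t\rangle\ge\langle v^t+g^t,z^t\rangle=N_t\|z^t\|.$$
So $0\le D(z^t,q^{t+1})\le(N_{t+1}-N_t)\|z^t\|$, and $0<\|z^t\|\le1$ gives the first claim. The second follows from $0\le q^{t+1}\le\big[[v^t]_++g^t\big]_+$ and $g^t\perp[v^t]_+$.

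(iii) Put $\beta=\langle u^t,z^t\rangle-\delta^t$. By the equality in (3), the update is
$$q^{t+1}=[q^t+u^t-\beta\mathbf 1]_+ .$$
This formula also holds when $q^t=0$, and it proves the case $k=t$.

If $q^{t+1}=0$, then $q^t=0$ by (ii), and the two cases coincide. Otherwise, pair the update with $q^{t+1}$ and use $N_t\le N_{t+1}$:
$$\langle u^t-\beta\mathbf 1,q^{t+1}\rangle=N_{t+1}^2-\langle q^t,q^{t+1}\rangle\ge0 .$$
Since $m^{t+1}=u^t$, this and (3) give
$$\beta\le\langle u^t,\pi(q^{t+1})\rangle\le\langle u^t,z^{t+1}\rangle-\delta^{t+1},$$
which proves the case $k=t+1$. ∎

## 4. Saturation and convergence

Let $Q^t=(q_1^t,q_2^{t-d})$ be the latest regret vectors at the start of round $t$. Apply Lemma 2(iii) with $k=t$ to the row player at time $t$ and to the column player at time $t-d$. The terms $\pm(x^t)^\top Ay^t$ cancel, so every profile $(x,y)$ satisfies
$$\big\langle Q^{t+1}-Q^t,(x,y)\big\rangle\ \ge\ x^\top Ay^t-(x^t)^\top Ay+\delta_1^t+\delta_2^t. \tag{4}$$
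If $(x,y)$ is an equilibrium, the right side is at least $\delta_1^t+\delta_2^t\ge0$.

**Proof of (a).** Stop the run after round $T$. Let $G_i$ be player $i$'s contribution to $G$ so far, and put $\xi=G_1+G_2$. By Lemma 2(ii), player $i$'s norms are nondecreasing and so far at most $\sqrt{\nu_i^2+G_i}$. Summing (4) at an equilibrium $z^*$ gives
$$\sum_{t=1}^T(\delta_1^t+\delta_2^t)\le\langle Q^{T+1},z^*\rangle\le\nu_1+\nu_2+\sqrt{2\xi}. \tag{5}$$

Consider a step of either player with $q^t\neq0$. Compare both $z^{t+1}$ and $z^t$ with $\pi(q^{t+1})$. Lemmas 1 and 2(ii) give
$$\|z^{t+1}-z^t\|^2\le\frac{4n}{N_{t+1}}\big(\delta^{t+1}+N_{t+1}-N_t\big)\le\frac{4n}{\nu}\,\delta^{t+1}+4n\log\frac{N_{t+1}}{N_t}.$$
Among the steps with $q^t=0$, only the last can move the strategy, and its squared length is at most $2$. Hence
$$\sum_{t<T}\|z_i^{t+1}-z_i^t\|^2\le2+\frac{4n_i}{\nu_i}\big(\nu_1+\nu_2+\sqrt{2\xi}\big)+2n_i\log\Big(1+\frac\xi{\nu_i^2}\Big).$$

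A player's first prediction error $u-m$ has norm at most $\|A\|$. Each later one is $A$ or $-A^\top$ applied to the opponent's latest increment. By Lemma 1,
$$G_{3-i}\le n_{3-i}\|A\|^2\Big(1+\sum_{t<T}\|z_i^{t+1}-z_i^t\|^2\Big).$$
Adding over $i$ gives $\xi\le\Phi(\xi)$. So $\xi\le G^*$ for every $T$, which proves (a). ∎

**Proof of (b).** By (a) and (5), the norms have finite positive limits and $\delta_i^t\to0$. By Lemmas 1 and 2(ii), both $\pi(q_i^t)$ and $\pi(q_i^{t+1})$ are within $o(1)$ of $z_i^t$. Since $q=\|q\|\,\pi(q)/\|\pi(q)\|$, it follows that $Q^{t+1}-Q^t\to0$. Maximising (4) over $(x,y)$ now gives $\operatorname{Gap}(z^t)\to0$.

Choose a subsequence along which $z^t$ converges. Its limit $z^*$ is an equilibrium. By (4), $\langle Q^t,z^*\rangle$ is nondecreasing, and by (a) it is bounded. Therefore
$$D(x^*,q_1^t)+D(y^*,q_2^{t-d})=N_{1,t}\|x^*\|+N_{2,t-d}\|y^*\|-\langle Q^t,z^*\rangle$$
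converges. It tends to $0$ along the subsequence, so its limit is $0$.

Lemma 1 gives $\pi(q_i^t)\to z_i^*$. Hence $z^t\to z^*$, $q_i^t\to c_iz_i^*$ and $m_i^t\to u_i^*$. By (3), $\gamma_i^t\to\langle u_i^*,z_i^*\rangle$, so $v_i^t$ also tends to its rest value. ∎

## 5. Near a strictly complementary rest state

Fix such a state $s^*$. Adding multiples of $\mathbf 1$ to predictions or utilities changes none of $v,z,g,q^+$. We may therefore subtract $\omega$ from all entries of $A$, shift the predictions accordingly, and assume $\omega=0$.

### Removing the clipping

At $s^*$, every vector that player $i$ clips during a round equals $c_iz_i^*+u_i^*$. This vector is positive on $S_i$ and negative elsewhere. All moves are continuous by Lemma 2(i), so the same signs occur in any round that starts near $s^*$. Such a round ends on the face.

On the face near $s^*$, the coordinates outside $S_i$ do not affect the others, and each round overwrites them by continuous functions of the others. We drop these coordinates.

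Put $U_1=U$ and $U_2=-U^\top$. Now $s^*=(c_1x^*,0,c_2y^*,0)$, and the moves are
$$v_i=q_i+m_i-\gamma_i\mathbf 1,\qquad u_i=\frac{U_iv_{3-i}}{\langle\mathbf 1,v_{3-i}\rangle},\qquad q_i^+=v_i+u_i-m_i-\langle u_i-m_i,z_i\rangle\mathbf 1, \tag{6}$$
with $m_i^+=u_i$. They are smooth, because $\gamma_i$ is a simple root of the quadratic $\|q_i+m_i-\gamma\mathbf 1\|^2-\|q_i\|^2$. Indeed, its derivative at $\gamma_i$ is $-2\langle\mathbf 1,v_i\rangle\ne0$.

### Comparison with OGDA

In (6), delete the multiples of $\mathbf 1$ and freeze the denominator:
$$v_i=q_i+m_i,\qquad u_i=U_iv_{3-i}/c_{3-i},\qquad q_i^+=v_i+u_i-m_i. \tag{7}$$
This is unconstrained OGDA. Let $L$ be the linear map given by one round of (7), in the order of the schedule.

Let $R_i$ be the range of $U_i$. Then $R_i^\perp=\ker U_{3-i}$, and this space contains $z_i^*$ because $Uy^*=0$ and $U^\top x^*=0$.

Let $H$ be the linear space of states with $m_i\in R_i$ for both players. Every round of (6) ends in $H$. We have an orthogonal decomposition $H=K\oplus E$, where

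- $K$ consists of the states in which $m_i=0$ and player $i$'s other vector lies in $R_i^\perp$, for $i=1,2$;
- $E$ consists of the states in which both vectors of player $i$ lie in $R_i$, for $i=1,2$.

Let $P$ be the projection onto $E$. Note that $s^*\in K$.

**Lemma 3.** The map $L$ fixes $K$ pointwise and preserves $E$. As $s\to s^*$ in $H$,
$$F(s)=Ls+o(\|Ps\|).$$

*Proof.* Regard a play as replacing $(q_i,m_i)$ by $(v_i,m_i)$, and an observation as replacing $(v_i,m_i)$ by $(q_i^+,u_i)$. Count two simultaneous observations as one move. Each move of (6) fixes $s^*$ and preserves $H$. Each move of (7) fixes $K$ pointwise and preserves $E$, which proves the first claim.

Consider one move from a point $s\in H$ tending to $s^*$. The vectors $m_i$ and $U_iv_{3-i}$ are $O(\|Ps\|)$, and they are orthogonal to $z_i^*$. There are three differences between (6) and (7).

- The denominator tends to $c_{3-i}$, so freezing it changes $u_i$ by $o(\|Ps\|)$.
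- By (3), $\gamma_i$ lies between $\langle m_i,\pi(q_i)-z_i^*\rangle$ and $\langle m_i,z_i-z_i^*\rangle$. Both are $o(\|Ps\|)$.
- Likewise, $\langle u_i-m_i,z_i\rangle=\langle u_i-m_i,z_i-z_i^*\rangle=o(\|Ps\|)$.

So the estimate holds for a single move. The output $s'$ of that move tends to $s^*$ and satisfies $\|Ps'\|=O(\|Ps\|)$. Hence the estimate also holds for the composition of the moves in a round. ∎

**Lemma 4.** The spectral radius of $L$ on $E$ is $\rho_*$.

*Proof.* The singular value decomposition of $U$ splits $E$ into four-dimensional invariant blocks, one for each $\sigma_j$. On such a block, (7) holds with scalars in place of vectors and with $U_1=\sigma_j$, $U_2=-\sigma_j$. Eliminating $q$ and $m$ gives
$$v_i^{t+1}-v_i^t=2u_i^t-u_i^{t-1},\qquad u_1^t=\frac{\sigma_j}{c_2}v_2^t,\qquad u_2^t=-\frac{\sigma_j}{c_1}v_1^{t+d}.$$

A number $\lambda\ne0$ is an eigenvalue exactly when this system has a nonzero solution $v_i^t=\lambda^tw_i$. The equations for $(w_1,w_2)$ are
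$$\lambda(\lambda-1)w_1=\frac{\sigma_j}{c_2}(2\lambda-1)w_2,\qquad \lambda(\lambda-1)w_2=-\frac{\sigma_j}{c_1}\lambda^d(2\lambda-1)w_1 .$$
With $\varepsilon=\varepsilon_j$, their determinant is
$$\chi_\varepsilon(\lambda)=\lambda^2(\lambda-1)^2+\varepsilon^2\lambda^d(2\lambda-1)^2 .$$

For $d=0$, the roots solve $\lambda(\lambda-1)=\pm\mathrm i\varepsilon(2\lambda-1)$. They are $\frac12\pm\mathrm i\varepsilon\pm\sqrt{\frac14-\varepsilon^2}$, with independent signs. Their largest modulus is $r_0(\varepsilon)$.

For $d=1$, the nonzero roots are those of the cubic $\lambda(\lambda-1)^2+\varepsilon^2(2\lambda-1)^2$. This cubic is positive for $\lambda\ge0$. At $\lambda=-a<0$ it equals $(1+2a)^2(\varepsilon^2-\varphi(a))$. By (2), it has exactly one real root $-a$, which is simple and satisfies $\varphi(a)=\varepsilon^2$. The product of the three roots is $-\varepsilon^2$, so the conjugate pair has modulus $\varepsilon/\sqrt a=(1+a)/(1+2a)$. The largest modulus is $r_1(\varepsilon)$. ∎

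**Proof of (c).** One round takes any state near $s^*$ to the face, and a further round takes it into $H$. Since $F$ is continuous, we may assume that the orbit starts at a point $s^0\in H$ near $s^*$.

By Lemma 4, we can choose a norm on $H$ in which $L|_E$ has operator norm less than $\rho$. By Lemma 3, $PL=LP$ and $Ls-s=(L-I)Ps$. So on a small closed ball $B\subset H$ about $s^*$, and for some constant $C_1$,
$$\|PF(s)\|\le\rho\|Ps\|,\qquad \|F(s)-s\|\le C_1\|Ps\| .$$

While the orbit remains in $B$, it satisfies $\|Ps^t\|\le\rho^t\|Ps^0\|$ and travels a total distance of at most $C_1\|Ps^0\|/(1-\rho)$. Since $Ps^*=0$, an orbit starting close enough to $s^*$ never leaves $B$. It therefore converges at rate $O(\rho^t)$ to a point of $K$.

The strategies are smooth functions of the state, so they converge at the same rate. Their limit $z^\infty$ has supports $S_i$ and satisfies $z_i^\infty\in R_i^\perp$. Thus every action in $S_i$ earns $0$ against it. If $B$ is small, all other actions earn strictly less. So $z^\infty$ is a strictly complementary equilibrium. With the dropped coordinates restored, the limit state is a rest state for $z^\infty$. The gap is Lipschitz, which gives the stated bound.

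If $U=0$, the first round already ends in $H=K$, whose points near $s^*$ are fixed. ∎

**Proof of (d).** We work in the retained coordinates of the face. To restore the dropped ones, take the product of $V$ and $W$ with a small ball.

Let $J$ be the derivative of $F$ at $s^*$. By Lemma 3, $J$ agrees with $L$ on $H$. By Lemma 4, it has an eigenvalue of modulus $\rho_*>1$.

The null-set claim follows from the standard cone argument. Split the space into $J$-invariant subspaces $Z_+$ and $Z_-$, belonging to the eigenvalues of modulus $>1$ and $\le1$. Choose $\theta>1$, $\kappa\in(0,1)$ and norms on these subspaces such that
$$\|Jh\|\ge(\theta+\kappa)\|h\|\ \text{ on }Z_+,\qquad \|Jh\|\le(\theta-\kappa)\|h\|\ \text{ on }Z_- .$$
Give $Z_+\oplus Z_-$ the maximum norm. Let $V$ be a small ball about $s^*$ on which $F-J$ is $\kappa$-Lipschitz.

Suppose that two orbits stay in $V$ and their difference $h$ has $\|h_+\|>\|h_-\|$. One round later, their difference $h'$ satisfies
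$$\|h'_+\|\ge\theta\|h_+\|>\|h'_-\| .$$
By induction the difference is unbounded, a contradiction. So the points whose orbits stay in $V$ form a Lipschitz graph over a subset of $Z_-$. This is a null set, because $Z_+\ne0$.

For the $C^1$ statement we use the local centre-stable manifold theorem ([9, Theorem 5.1], applied after a cutoff):

> Let $f$ be a $C^1$ map, not necessarily invertible, defined near a fixed point in a Euclidean space. Suppose its derivative there has $k\ge1$ eigenvalues of modulus greater than $1$, counted with multiplicity. Then the fixed point has a neighbourhood $V$ and a $C^1$ submanifold $W\subset V$ of codimension $k$ such that $W$ contains every forward orbit staying in $V$.

We have verified these hypotheses for $F$. Shrinking $V$ if necessary completes the proof. ∎

The last assertion of the theorem follows because a run converging to $s^*$ eventually lies on the face and stays in any given neighbourhood of $s^*$.

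## 6. Two further consequences

**The full spectrum.** On each block, the characteristic polynomial of $L$ is exactly $\chi_{\varepsilon_j}$. For $d=0$, the four roots are distinct unless $\varepsilon_j=\frac12$, and that case follows by continuity. For $d=1$, there are three distinct nonzero roots, and the block is singular because $m_1=\sigma_jv_2/c_2$ after every round.

Since $J$ maps into $H$ and is the identity on $K$,
$$\det(\lambda I-J)=\lambda^\ell(\lambda-1)^\ell\prod_j\chi_{\varepsilon_j}(\lambda),\qquad \ell=|S_1|+|S_2|-2\operatorname{rank}U .$$
This one formula gives the characteristic polynomials of [1] for both schedules, with or without uniqueness.

**The runtime test.** Consider a run whose limit is strictly complementary. By (a) and (b), the quantity
$$\varepsilon(t)=\|U\|\sqrt{\frac{\|x^*\|\,\|y^*\|}{N_{1,t}N_{2,t}}}$$
is nonincreasing and tends to $\varepsilon_{\max}$. So the limit is below the threshold if and only if $\varepsilon(t)<\tau_d$ at some round.

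Part (a) also gives an explicit lower bound $\underline\varepsilon$ for all the $\varepsilon_j$. Since $r_d$ decreases and then increases, $\rho_*\le\max\{r_d(\underline\varepsilon),r_d(\varepsilon(t))\}$. This is the runtime certificate of [1].

The explicit absorption radius of [1] and the finer single-round certificates in its appendix are separate refinements. They are not needed for the theorem and are not reproved here.
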